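# Parabolic character sheaves by iterated projection

Claude

*Autonomous unpublished manuscript*

## Introduction

Fix an algebraically closed field $\mathbf k$ of any characteristic, a reductive group $\hat G$ over $\mathbf k$ with identity component $G$, and a connected component $G^1$ of $\hat G$. In [L2], Lusztig attaches to these data certain $G\times G$-homogeneous varieties $Z=Z_{J,y,\delta}$. He cuts $Z$ into finitely many $G$-stable pieces. The $G$-orbits on a piece correspond to the conjugacy classes in a component $C$ of another reductive group. His main theorem [L2, 11.15, 11.18] says that the parabolic character sheaves on $Z$, defined by direct images from a flag bundle, are exactly the intermediate extensions from the pieces of the character sheaves of the various $C$. This paper gives a short proof of that theorem, including the geometry of the pieces, for all $J,y,\delta$.

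The proof rests on one map. A point $z\in Z$ gives two parabolics $P,P'$ and an isomorphism between their reductive quotients. Projecting a parabolic of $P$ into $P'$ and carrying it back by this isomorphism defines an order-preserving map $f_z$ on the parabolics of $P$. Such a map has a largest fixed point $Q_z$, and a power of $f_z$ moves every Borel of $P$ into $Q_z$. The relative position of $Q_z$ and $P'$ defines the pieces. On Borels, the maps $f_z$ form a self-map of the flag bundle over $Z$, which can be applied to a sheaf without changing its direct image on $Z$. After enough applications only Borels of $Q_z$ remain, and the direct image is then one of the complexes that define character sheaves on $C$.

Lusztig's proof, like that of the case $y=1$ in [L1], is an induction through auxiliary varieties $Z_{J_n,y_n,\delta}$, governed by a generalization of Bédard's combinatorics [Be]. The closest argument to ours is the second proof given by He [H2, 3.11 and §5]. It takes the geometry of the pieces as known, repeatedly moves the $W_J$-factor of a Weyl group element from one end to the other, and proves termination by means of lengths and the Bruhat order. The later treatments [H3], [H4] rest on a theory of partial conjugation, again built on Bédard's sequences. See also [S] for a reformulation on $G$, and [LY], [PWZ] for inductive orbit classifications in related settings.

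Our self-map is a geometric form of the move used in [L2, 11.4] and [H2]. The simplification comes from letting it act on all parabolics of $P$. Termination then follows from monotonicity, and the same observation gives the pieces and their orbits. We need no Bédard sequences, no induction on $J$, no results on partial conjugation and no case analysis with simple reflections. We also never compute what the move does to a local system.

Several other ingredients are borrowed. The chain $f_z^i(P)$ is Lusztig's chain, obtained differently. The set $K_w$ and the description of a piece as $G\times_QF$ are in [H1]. Lemma 1.4 has an analogue for the canonical parabolic of a zip stratum [K], [KLR], which generalizes Oort's canonical filtration. Projections are due to Tits [T], and weights of sheaves are used as in [MS]. Apart from standard facts on parabolics and $\ell$-adic sheaves, the only input is the decomposition theorem, which Lusztig and He also use.

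Section 1 constructs the pieces and finds their orbits (Theorem 1.6). Section 2 checks that the pieces and their fibrations are those of [L2]; it is not used in the other proofs. Section 3 proves the main theorem (Theorem 3.7). Section 4 deduces the description of the conjugacy classes in the De Concini–Procesi completion.

## Contents

1. The map $f_z$ and the pieces of $Z$.
2. Comparison with Lusztig's recursion.
3. Classification of parabolic character sheaves.
4. Orbits in the completion.

## 1. The map $f_z$ and the pieces of $Z$

**1.1.** Fix a Borel $B^*$ of $G$ and a maximal torus $T\subset B^*$. Let $W$ be the Weyl group, $I$ the set of simple reflections, $l$ the length function, and $\delta$ the automorphism of $(W,I)$ induced by $G^1$. Choose representatives $\dot x\in N_G(T)$ for $x\in W$.

For $K\subset I$ let $P_K\supset B^*$ be the parabolic of type $K$ and $L_K\supset T$ its Levi. Let $\nu_K$ be the number of reflections in $W_K$. Let $W^K$ and ${}^KW$ be the sets of shortest representatives of $W/W_K$ and $W_K\backslash W$. Write $U_R$ for the unipotent radical of $R$, and ${}^gR=gRg^{-1}$. The Bruhat cell of $x$ is $V_x\dot xB^*\cong V_x\times B^*$, where $V_x\subset U_{B^*}$ is the usual product of $l(x)$ root subgroups.

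We put $\operatorname{pos}({}^gB^*,{}^{g\dot x}B^*)=x$ for $g\in G$. Let $S,R$ be parabolics of types $H,K$. The positions of a Borel of $S$ and a Borel of $R$ fill a double coset $W_HuW_K$, whose shortest element $u$ is $\operatorname{pos}(S,R)$. We use three standard consequences of the Bruhat decomposition (see [BT], [C, Ch. 2], [T]).

(a) The projection $R^S=(R\cap S)U_R$ is a parabolic of type $K\cap u^{-1}Hu$, with unipotent radical $(R\cap U_S)U_R$. Its Borels are the Borels $B\subset R$ with $\operatorname{pos}(S,B)=u$. The pairs $(S,R)$ with given $H,K,u$ form one $G$-orbit, on which $(S,R)\mapsto R^S$ is a morphism.

(b) Let $l(x_1x_2)=l(x_1)+l(x_2)$. Forgetting the middle term is an isomorphism from the variety of triples of Borels in successive positions $x_1,x_2$ onto the variety of pairs in position $x_1x_2$.

(c) Let $u\in W^K$ and $uKu^{-1}=H$. Then $u\in{}^HW$, and $\dot u$ conjugates $L_K,\ B^*\cap L_K$ to $L_H,\ B^*\cap L_H$. Multiplication is an isomorphism
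$$V_u\times L_H\dot u\times U_{P_K}\to P_H\dot uP_K .$$
The fibres of the resulting projection to $L_H\dot u$ are the $(U_{P_H},U_{P_K})$ double cosets.

**1.2.** Let $J,J'\subset I$ and $y\in W^{\delta(J)}$ satisfy $y\delta(J)y^{-1}=J'$. Put $\epsilon(x)=y\delta(x)y^{-1}$. The points of $Z$ are the triples $z=(P,P',\gamma)$, where $P,P'$ are parabolics of types $J,J'$ and
$$\gamma\in U_{P'}\backslash\{g\in G^1;\ \operatorname{pos}(P',{}^gP)=y\}/U_P .$$
The letters $P,P'$ will always denote the first two components of the point under discussion. For $a,b\in G$ put $azb=({}^{b^{-1}}P,{}^aP',a\gamma b)$. Unless we say otherwise, $G$ acts by conjugation, $z\mapsto aza^{-1}$.

Choose $n\in G^1$ normalizing $T$ with ${}^nB^*={}^{\dot y}B^*$, and put $z_0=(P_J,P_{J'},U_{P_{J'}}nU_{P_J})$. By 1.1(c), $Z=Gz_0G$. Moreover $az_0=z_0b$ holds exactly when $a\in P_{J'}$, $b\in P_J$ and $\operatorname{Ad}(n):L_J\to L_{J'}$ carries the Levi component of $b$ to that of $a$. As a variety, $Z$ is the corresponding homogeneous space of $G\times G$. In particular, $a\mapsto az_0$ identifies $G/U_{P_{J'}}$ with
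$$Z_0=\{z\in Z;\ P=P_J\}.$$

By homogeneity, for every $z$ the relation $p'z=zp$ defines an isomorphism $P/U_P\to P'/U_{P'}$. This gives an order-preserving bijection $R\mapsto{}^zR$ from the parabolics in $P$ to those in $P'$, taking type $K$ to type $\epsilon(K)$. The bijection and its inverse depend algebraically on $z$. We have
$$ {}^{azb}R={}^a({}^z({}^bR)),\qquad \operatorname{pos}({}^zB,{}^zB')=\epsilon(\operatorname{pos}(B,B')),$$
$$zU_R=U_{{}^zR}\,z,\qquad zU_P=U_{P'}z=\{z\}.$$

**1.3.** For a parabolic $R\subset P$, define a parabolic $f_z(R)\subset P$ by
$$ {}^z(f_z(R))=P'^{\,R}.$$
The map $f_z$ preserves inclusions and takes Borels to Borels. Since $f_z(P)\subset P$, the parabolics $Q_i=f_z^i(P)$ decrease. They are therefore constant for $i\ge r$, where $r=|J|$. Put $Q_z=Q_r$. By monotonicity:

(a) *$Q_z$ is fixed by $f_z$ and contains $f_z^r(R)$ for every parabolic $R\subset P$. In particular it contains every fixed point of $f_z$.*

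The *pieces* are the $G$-stable sets
$$Z^w=\{z\in Z;\ \operatorname{pos}(Q_z,P')=w\},\qquad w\in W^{J'}.$$
They partition $Z$. Let $K_w$ be the largest subset $K\subset J$ with $w\epsilon(K)w^{-1}=K$; it is the union of all such subsets.

**Lemma 1.4.** *Let $w\in W^{J'}$, $K=K_w$ and $z\in Z$. For a parabolic $R\subset P$, conditions (i) and (ii) are equivalent:*

*(i) $z\in Z^w$ and $R=Q_z$;*

*(ii) $R$ has type $K$ and $\operatorname{pos}(R,{}^zR)=w$.*

*Hence a Borel $B\subset P$ satisfies $\operatorname{pos}(B,{}^zB)\in W_Kw$ if and only if $z\in Z^w$ and $B\subset Q_z$.*

Let $H$ be the type of $Q_z$ and let $u=\operatorname{pos}(Q_z,P')$. Since ${}^zQ_z=P'^{\,Q_z}$, 1.1(a) gives $\operatorname{pos}(Q_z,{}^zQ_z)=u$ and $\epsilon(H)=J'\cap u^{-1}Hu$. Counting elements, we get $\epsilon(H)=u^{-1}Hu$. Thus $H\subset K_u$.

Assume (ii). Since $W_KwW_{J'}=wW_{J'}$, we have $\operatorname{pos}(R,P')=w$. By 1.1(a), $P'^{\,R}$ has type $\epsilon(K)$ and shares a Borel with ${}^zR$, so it equals ${}^zR$. Thus $R$ is fixed by $f_z$, and $R\subset Q_z$. It follows that $w\in W_HuW_{J'}=uW_{J'}$, so $w=u$. Then $H\subset K$, which forces $R=Q_z$.

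Assume (i). Then $u=w$ and $H\subset K$. The parabolic of type $K$ containing $Q_z$ satisfies (ii), because $w$ is the shortest element of $W_KwW_{\epsilon(K)}=wW_{\epsilon(K)}$. By the previous paragraph this parabolic is $Q_z$.

For the last assertion, take for $R$ the parabolic of type $K$ containing $B$, and use $W_KwW_{\epsilon(K)}=W_Kw$. ∎

**1.5.** Fix $w\in W^{J'}$. For $z\in Z^w$ let $J_i$ be the type of $Q_i$ and let $w_i=\operatorname{pos}(Q_i,P')$. Since $Q_i\supset Q_z$, the element $w_i$ is the shortest one in $W_{J_i}wW_{J'}$. By 1.1(a), $J_i$ and $w_i$ determine $J_{i+1}$. So all $J_i,w_i$ depend only on $w$, and $w_r=w$.

Thus $Z^w$ is obtained from $Z$ by imposing in turn the conditions $\operatorname{pos}(Q_i,P')=w_i$ for $i=0,\dots,r$. By 1.1(a), each condition is locally closed where the earlier ones hold, and it makes $z\mapsto Q_{i+1}$ a morphism. Hence $Z^w$ is locally closed and $z\mapsto Q_z$ is a morphism on it.

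Put
$$K=K_w,\qquad Q=P_K,\qquad Q'=P_{\epsilon(K)},\qquad M=L_K,\qquad C=C_w=M\dot wn .$$
By 1.1(c), $\dot wn$ normalizes $M$ and $B^*\cap M$. So $C$ is a connected component of $N_{\hat G}(M)$, a group with identity component $M$. Let $Q$ act on $C$ by conjugation through the projection $q\mapsto\bar q$ of $Q$ onto $M$.

We have $Z^w=G\times_QF$, where $F=\{z\in Z^w;\ Q_z=Q\}$. By Lemma 1.4 and 1.1(c),
$$F=Q\dot wQ'z_0\ \cong\ V_w\times C\times U_{Q'}/U_{P_{J'}}.\tag{a}$$
The projection $\theta:F\to C$ sends $\xi m\dot w\xi'z_0$ to $m\dot wn$, for $\xi\in U_Q$, $m\in M$, $\xi'\in U_{Q'}$. Its fibre through $z$ is $U_QzU_Q$, and $\theta(q_1zq_2)=\bar q_1\theta(z)\bar q_2$ for $q_1,q_2\in Q$. It therefore induces a morphism
$$\vartheta:Z^w=G\times_QF\to G\times_QC .$$

**Theorem 1.6.** *The pieces $Z^w$, $w\in W^{J'}$, are non-empty, smooth and locally closed. The map $\vartheta$ is a Zariski locally trivial fibration whose fibre is an affine space of dimension $l(w)+\nu_J-\nu_K$. It induces a bijection from the $G$-orbits on $Z^w$ to the $M$-conjugacy classes in $C$.*

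All but the last assertion follows from 1.5. For the last one it suffices to show that, for $z\in F$, every point of $U_QzU_Q$ is $U_Q$-conjugate to $z$. The groups $U_{Q_i}$ increase from $U_P$ to $U_Q$. By 1.2 and 1.1(a),
$$zU_{Q_{i+1}}=U_{P'^{\,Q_i}}\,z=(P'\cap U_{Q_i})z\subset U_{Q_i}z .$$
Conjugation by $\xi^{-1}$ turns $\xi z$ into $z\xi$. So every point of $zU_{Q_{i+1}}$ is $U_Q$-conjugate to a point of $zU_{Q_i}$. Likewise every point of $U_QzU_Q$ is $U_Q$-conjugate to a point of $zU_Q=zU_{Q_r}$. After $r$ steps we reach $zU_P=\{z\}$. ∎

**1.7.** Here is an illustration, taken from [L2, 10.3]. Let $G^1=G=GL(E)$. Let a point $z$ consist of an endomorphism $\tau$ of $E$ of corank one and an isomorphism $\ker\tau\to E/\tau(E)$. Then $P$ and $P'$ are the stabilizers of $\ker\tau$ and $\tau(E)$. The map $f_z$ replaces each member of a flag, including $0$, by its inverse image under $\tau$. So $Q_z$ is the stabilizer of $\ker\tau\subset\ker\tau^2\subset\cdots$, and the piece of $z$ records the dimension at which this chain stops.

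## 2. Comparison with Lusztig's recursion

**2.1.** We recall the definition in [L2, 8.18]. Start from $(R_0,R'_0,\gamma_0)=z$. Choose $g_i\in\gamma_i$ such that $S_i={}^{g_i}R_i$ contains a Levi of $R_i\cap R'_i$. Writing $R*S$ for $R^S$, put
$$ {}^{g_i}R_{i+1}=S_i*(R'_i*R_i),\qquad R'_{i+1}=R_i*R'_i,\qquad \gamma_{i+1}=U_{R'_{i+1}}g_iU_{R_{i+1}} .$$
The label $\mathbf s(z)$ consists of the types of all $R_i,R'_i$ and the positions $u_i=\operatorname{pos}(R'_i,R_i)$. Lusztig's pieces are the fibres of $\mathbf s$. His fibration of a piece [L2, 8.20, 11.12] sends $z$ to $(R_i,R'_i,\gamma_i)$ for large $i$.

**Proposition 2.2.** *Lusztig's pieces are the $Z^w$, and on $Z^w$ we have $u_0u_1u_2\cdots=w^{-1}$. His fibration is $\vartheta$, when $(h,c)\in G\times_QC$ is identified with the $h$-conjugate of $(Q,Q,U_QcU_Q)$.*

Both constructions commute with conjugation. By Theorem 1.6 we may therefore take $z=m\dot wz_0$ with $m\in M$. Then $P=P_J$, $P'={}^{\dot w}P_{J'}$, and $c=\theta(z)=m\dot wn$ lies in $\gamma$.

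For a parabolic $R\supset T$, let $L_R$ be its Levi containing $T$. Give a root the sign $+$, $0$ or $-$ according as it occurs in $U_R$, in $L_R$, or not in $R$. Its sign for $R*S$ is its sign for $R$ if that is non-zero, and its sign for $S$ otherwise. So on parabolics containing $T$ the product $*$ is associative, and $L_{R*S}=L_R\cap L_S$. Also $R*S=R$ if $L_R\subset L_S$, and $R*S=S$ if $S\subset R$.

Suppose that $R_i$ and $R'_i$ contain $M$, that $c\in\gamma_i$, and that ${}^cR_i$ and $R'_i$ have the same Levi containing $T$. This holds for $i=0$. Then $g_i=c$ is an allowed choice, and
$$ {}^cR_{i+1}=S_i*R_i,\qquad R'_{i+1}=R_i*R'_i .$$
Hence the same three properties hold for $i+1$, and we may take $g_i=c$ throughout. The $R_i$ decrease, so
$$ {}^cR_{i+1}=S_0*R_0*\cdots*R_i=S_0*R_i .$$
On the other hand, the isomorphism $P/U_P\to P'/U_{P'}$ is induced by $\operatorname{Ad}(c):L_J\to L_{P'}=L_{S_0}$. This gives
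$$ {}^c(f_z(R_i))=(R_i\cap L_{P'})U_{S_0}=S_0*R_i .$$
Therefore $R_i=Q_i$ for all $i$. For $i>r$ we get $R_i=Q$, $R'_i=Q*R'_{i-1}=Q$ and $\gamma_i=U_QcU_Q$. This is the assertion about $\vartheta$.

By 1.5, $R_i=P_{J_i}$ depends only on $w$. So does $R'_0$, and hence every $R'_i$. Thus $\mathbf s$ is constant on $Z^w$.

To recover $w$ from $\mathbf s$, consider the Borels $B_i=R'_i*B^*$. We have $B_i\subset R'_i*R_i$ and $B_{i+1}=R_i*B_i$, so $\operatorname{pos}(B_i,B_{i+1})=u_i$ by 1.1(a). Also $B_0={}^{\dot w}B^*$, and $B_i=B^*$ for $i>r$. Positions of Borels containing $T$ multiply, so $u_0u_1\cdots=w^{-1}$. ∎

## 3. Classification of parabolic character sheaves

**3.1.** Complexes are bounded constructible complexes of $\bar{\mathbf Q}_\ell$-sheaves, with $\ell$ invertible in $\mathbf k$. We write $A\dashv\mathcal K$ if $A$ is a composition factor of a perverse cohomology sheaf of $\mathcal K$. We say that $\mathcal K$ is *built from* complexes $\mathcal K_j$ if it is obtained from them by finitely many shifts and cones. This relation is preserved by functors $h_!$ and $h^*$. If it holds and $A\dashv\mathcal K$, then $A\dashv\mathcal K_j$ for some $j$.

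A *Kummer system* is a local system of rank one whose order is finite and invertible in $\mathbf k$. We use the following facts.

(a) A Kummer system on a product of two smooth connected varieties is an external product of Kummer systems. On an affine space it is constant. (These are the Künneth formula and the acyclicity of affine space, for $H^1$ with finite coefficients; see [D].)

(b) Inverse image under a smooth surjection with connected fibres is, after a shift, exact and fully faithful on perverse sheaves. It takes simple objects to simple objects [BBD, 4.2.4–4.2.6].

(c) The direct image under a proper map of the intersection complex of a Kummer system is a direct sum of shifts of simple perverse sheaves. (This is the decomposition theorem [BBD, 5.3.8, 5.4.5, 6.2.5].)

Let $\alpha:\Gamma\times\mathcal X\to\mathcal X$ be an action of a connected group, and let $\chi$ be a Kummer system on $\Gamma$. A complex $\mathcal K$ *has weight* $\chi$ if $\alpha^*\mathcal K\cong\chi\boxtimes\mathcal K$. It is *equivariant* if it has constant weight; for local systems and perverse sheaves this is the usual notion.

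By base change, having weight $\chi$ is preserved by $h_!$ and $h^*$ for equivariant $h$, by intermediate extension, and by passing to cohomology sheaves. Applying (a) to the inverse image under $\alpha$, and restricting to $1\times\mathcal X$, gives:

(d) *Every Kummer system on a smooth connected $\Gamma$-variety has a weight.*

**3.2.** Let $Y$ be the variety of pairs $(z,B)$, where $z\in Z$ and $B$ is a Borel of $P$. The projection $\pi:Y\to Z$ is proper. For $x\in W$ put
$$Y_x=\{(z,B)\in Y;\ \operatorname{pos}(B,{}^zB)=x\}.$$
Identify $Z_0$ with the locus $B=B^*$ in $Y$. Then $Y=G\times_{B^*}Z_0$ and $Y_x=G\times_{B^*}O_x$, where $O_x=B^*\dot xB^*z_0$. So $Y_x$ is smooth and connected, and its boundary is a union of strata $Y_{x'}$ with $l(x')<l(x)$.

From now on let $\Gamma=B^*\times B^*$, acting on $Z_0$ by $z\mapsto bzb'^{-1}$. Its orbits are the $O_x$, and
$$V_x\times(B^*\cap L_J)\to O_x,\qquad(\xi,b)\mapsto\xi\dot xz_0b,\tag{a}$$
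is an isomorphism.

A *standard sheaf* on $Y_x$ is a $G$-equivariant Kummer system on $Y_x$; we extend it by zero to $Y$ when needed. A *parabolic character sheaf* is a simple perverse sheaf $A$ on $Z$ such that $A\dashv\pi_!\mathcal E$ for some standard sheaf $\mathcal E$.

This is the definition of [L2, 11.2(ii), 11.3]. Indeed, for $g\in\gamma$ the only Borel of $P'$ in position $y$ with ${}^gB$ is ${}^zB$, so $Y_x$ is the variety denoted there by ${}^yY'_{x,y}$. By (a), $O_x$ is the product of $T$ and an affine space. Its Kummer systems therefore come from Kummer systems $\mathcal L$ on $T$. Conjugation by $s\in T$ multiplies the $T$-coordinate by $\operatorname{Ad}(\dot xn)^{-1}(s)s^{-1}$, and $U_{B^*}$ leaves that coordinate unchanged. So equivariance means $\operatorname{Ad}(\dot xn)^*\mathcal L\cong\mathcal L$, and the standard sheaves are exactly Lusztig's $\tilde{\mathcal L}$.

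Character sheaves on $C=C_w$ are defined in the same way [L1, §4]. For $v\in W_K$ let
$$Y^C_v=\{(c,\beta);\ c\in C,\ \beta\text{ a Borel of }M,\ \operatorname{pos}(\beta,{}^c\beta)=v\}.$$
A character sheaf on $C$ is a simple perverse sheaf $X$ with $X\dashv(pr_1)_!\mathcal F$, for some $v$ and some $M$-equivariant Kummer system $\mathcal F$ on $Y^C_v$.

Such an $X$ is $M$-equivariant, so it defines a simple perverse sheaf on $G\times_QC$. Let $\tilde X$ be the shifted inverse image of the latter under $\vartheta$, a simple perverse sheaf on $Z^w$. Let $\hat X$ be the intermediate extension of $\tilde X$ to $Z$. By Proposition 2.2, these are the sheaves $\tilde X,\hat X$ of [L2, 11.12].

**Lemma 3.3.** *Let $\mathcal K$ be a $G$-equivariant complex on $Y$ whose restriction to $Z_0$ has a weight for $\Gamma$. Then $\mathcal K$ is built from standard sheaves, each on a stratum where all stalks of $\mathcal K$ are non-zero.*

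The complex $\mathcal K$ is built from the sheaves $\mathcal G=\mathcal H^i(\mathcal K)|_{Y_x}$, extended by zero. It suffices to show that each non-zero $\mathcal G$ is a direct sum of standard sheaves.

Let $\chi$ be the weight. The inverse image of $\mathcal G|_{O_x}$ under the orbit map $\Gamma\to O_x$ is $\chi^{\oplus e}$ for some $e$. The orbit map has a section, by 3.2(a). Hence $\mathcal G|_{O_x}\cong\mathcal F^{\oplus e}$ for a Kummer system $\mathcal F$. As $\mathcal G$ is $G$-equivariant, $\mathcal F$ is equivariant for conjugation by $B^*$, so it extends to a standard sheaf $\mathcal E$ on $Y_x$. Now $\mathcal G$ and $\mathcal E^{\oplus e}$ have isomorphic inverse images on $G\times O_x$. So $\mathcal G$ is a local system, and $\mathcal G\cong\mathcal E^{\oplus e}$ by 3.1(b). ∎

**Lemma 3.4.** *Define a map of sets $\phi:Y\to Y$ by $\phi(z,B)=(z,f_z(B))$. Its restriction $\phi_x$ to $Y_x$ is a morphism. If $\mathcal E$ is a standard sheaf on $Y_x$, then $\phi_{x!}\mathcal E$ is built from standard sheaves on strata contained in $\phi(Y_x)$.*

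Write $x=u\epsilon(v)$ with $u\in W^{J'}$ and $v\in W_J$. By 1.1(b), applied to the pair $(B,{}^zB)$, we may identify $Y_x$ with the variety of triples $(z,B,B_1)$ such that
$$B_1\subset P,\qquad\operatorname{pos}(B_1,B)=v,\qquad\operatorname{pos}(B,{}^zB_1)=u .$$
Here ${}^zB_1=P'^{\,B}$ by 1.1(a), that is, $B_1=f_z(B)$. So $\phi_x$ is the $G$-equivariant morphism which forgets $B$.

It follows that $Y_x=G\times_{B^*}D$, where
$$D=\phi_x^{-1}(Z_0)=\{(z,B);\ z\in Z_0,\ \operatorname{pos}(B^*,B)=v,\ \operatorname{pos}(B,{}^zB^*)=u\}.$$
In particular $D$ is smooth and connected. The group $\Gamma$ acts on $D$ by $(z,B)\mapsto(bzb'^{-1},{}^bB)$, compatibly with $D\to Z_0$. By 3.1(d), $\mathcal E|_D$ has a weight. Hence so does its direct image $(\phi_{x!}\mathcal E)|_{Z_0}$. The stalks of $\phi_{x!}\mathcal E$ vanish outside $\phi(Y_x)$, so Lemma 3.3 gives the result. ∎

**Lemma 3.5.** *If $\mathcal E$ is a standard sheaf, then $\pi_!\mathcal E$ is built from complexes $\pi_!\mathcal E'$, where $\mathcal E'$ is standard on some $Y_{vw}$ with $w\in W^{J'}$ and $v\in W_{K_w}$.*

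Let $\mathcal E$ live on $Y_x$. Since $\pi\phi=\pi$, we have $\pi_!\mathcal E=\pi_!\phi_{x!}\mathcal E$. Applying Lemma 3.4 $r$ times shows that $\pi_!\mathcal E$ is built from complexes $\pi_!\mathcal E'$ with $\mathcal E'$ standard on a stratum $Y_{x'}\subset\phi^r(Y)$. By 1.3(a), every $(z,B)\in Y_{x'}$ satisfies $B\subset Q_z$. By Lemma 1.4, $x'$ has the required form. ∎

**Lemma 3.6.** *Let $w\in W^{J'}$ and $K=K_w$. Then $\pi(Y_{vw})\subset Z^w$ for $v\in W_K$. As $v$ runs over $W_K$ and $\mathcal E$ over the standard sheaves on $Y_{vw}$, the simple perverse sheaves $A'\dashv(\pi_!\mathcal E)|_{Z^w}$ are exactly the $\tilde X$, with $X$ a character sheaf on $C_w$.*

By Lemma 1.4, $\pi(Y_{vw})\subset Z^w$ and $Y_{vw}=G\times_QY'$, where $Y'$ is the part of $Y_{vw}$ on which $z\in F$ and $B\subset Q$. For $z\in F$ and a Borel $B=\beta U_Q$ of $Q$, with $\beta\subset M$, we claim that
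$$\operatorname{pos}(B,{}^zB)=\operatorname{pos}(\beta,{}^{\theta(z)}\beta)\,w .$$
Neither side changes when $(z,B)$ is conjugated by $M$ or when $z$ is moved within $U_QzU_Q$. So we may take $B=B^*$ and $z=m\dot wz_0$ with $m\in M$. If $m$ lies in the Bruhat cell of $v'\in W_K$, then both sides equal $v'w$, because $l(v'w)=l(v')+l(w)$.

Thus $Y'=F\times_CY^C_v$. By 1.5(a), this is the product of $Y^C_v$ and an affine space. By 3.1(a), inverse image is a bijection from the Kummer systems on $Y^C_v$ to those on $Y'$, and it preserves weights for $Q$. It therefore matches the $M$-equivariant Kummer systems $\mathcal F$ on $Y^C_v$ with the standard sheaves $\mathcal E$ on $Y_{vw}$.

Consider the smooth surjections with connected fibres
$$Z^w\longleftarrow G\times F\longrightarrow C .$$
By base change, $(\pi_!\mathcal E)|_{Z^w}$ and $(pr_1)_!\mathcal F$ have the same inverse image on $G\times F$. So do $\tilde X$ and $X$, up to shift. Now apply 3.1(b). ∎

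**Theorem 3.7.** *(a) Let $A$ be a parabolic character sheaf on $Z$ and let $w\in W^{J'}$. Every $A'\dashv A|_{Z^w}$ is of the form $\tilde X$, with $X$ a character sheaf on $C_w$.*

*(b) The map $(w,X)\mapsto\hat X$ is a bijection from the set of pairs consisting of $w\in W^{J'}$ and a character sheaf $X$ on $C_w$ onto the set of parabolic character sheaves on $Z$. (Sheaves are taken up to isomorphism.)*

For (a), choose a standard sheaf $\mathcal E$ on $Y_x$ with $A\dashv\pi_!\mathcal E$ and $l(x)$ minimal. Let $\mathcal I=IC(\overline{Y_x},\mathcal E)$, extended by zero to $Y$. It is $G$-equivariant. Since $Y=G\times_{B^*}Z_0$, its restriction to $Z_0$ is $IC(\overline{O_x},\mathcal E|_{O_x})$, which has a weight by 3.1(d). So Lemma 3.3 applies to $\mathcal I$, and also to its restriction to the boundary of $Y_x$, extended by zero.

Thus the cone of $\mathcal E\to\mathcal I$ is built from standard sheaves on strata of smaller length. By minimality, $A\dashv\pi_!\mathcal I$. By 3.1(c), a shift of $A$ is a direct summand of $\pi_!\mathcal I$. Hence $A'\dashv(\pi_!\mathcal I)|_{Z^w}$.

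By Lemmas 3.3 and 3.5, $A'\dashv(\pi_!\mathcal E')|_{Z^w}$ for a standard sheaf $\mathcal E'$ on some $Y_{vw'}$, with $w'\in W^{J'}$ and $v\in W_{K_{w'}}$. Lemma 3.6 shows first that $w'=w$, and then that $A'$ is some $\tilde X$.

For (b), let $A$ be a parabolic character sheaf. Exactly one piece $Z^w$ meets the support of $A$ in a dense open subset. Then $A|_{Z^w}$ is a simple perverse sheaf with intermediate extension $A$. By (a), $A$ is some $\hat X$.

Conversely, let $(w,X)$ be given. Lemma 3.6 provides a standard sheaf $\mathcal E$ such that $\pi_!\mathcal E$ vanishes outside $Z^w$ and $\tilde X\dashv(\pi_!\mathcal E)|_{Z^w}$. Restriction from $\overline{Z^w}$ to its open subset $Z^w$ is exact on perverse sheaves, and takes simple objects to simple objects or zero. So some $A\dashv\pi_!\mathcal E$ restricts to $\tilde X$, and this $A$ is $\hat X$.

Finally, $\hat X$ determines $w$ through its support, and then determines $X$ by 3.1(b). ∎

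Part (a) is [L2, 11.14]. Part (b) contains [L2, 11.15, 11.18].

**3.8.** In [L2, 11.2] the definition has two further forms, (i) and (iii). We have not used them, but their equivalence with form (ii) also follows from Lemma 3.3. They involve the variety of tuples $(z,B_0,\dots,B_s)$ with $B_0\subset P$, $B_s={}^zB_0$ and prescribed positions $\operatorname{pos}(B_{j-1},B_j)$. This variety carries a $G$-equivariant Kummer system $\tilde{\mathcal L}$. Form (i) uses the direct image of $\tilde{\mathcal L}$ on $Z$. Form (iii) takes positions in $I\cup\{1\}$ and uses the direct image of the intersection complex of $\tilde{\mathcal L}$ on the closure of the variety.

Both maps to $Z$ factor through $(z,B_0)\in Y$. Over $Z_0$ the group $\Gamma$ acts as in Lemma 3.4, conjugating the $B_j$ by $b$. So the direct images on $Y$ are built from standard sheaves. These belong to the same $\mathcal L$, since $\mathcal L$ is the weight for right translation by $T$. Thus (i) and (iii) each imply (ii).

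Form (ii) is a special case of (i). To deduce (iii) from it, take $x$ of minimal length for the given $\mathcal L$, and prescribe the positions by a reduced expression of $x$. The direct image on $Y$ then agrees with $\tilde{\mathcal L}$ on $Y_x$ and vanishes outside $\overline{Y_x}$. The minimality argument of 3.7 applies to it in place of $\mathcal I$.

## 4. Orbits in the completion

**4.1.** The connected centre $\Delta_J$ of $L_J$ acts on $Z$ by $t:az_0b\mapsto az_0tb$, and this action commutes with that of $G\times G$. It changes neither $P,P'$ nor the bijection $R\mapsto{}^zR$. It therefore preserves $Q_z$ and each piece. On $F$ it is given by $z\mapsto zt$, and $\theta(zt)=\theta(z)t$. By Theorem 1.6, the $G$-orbits on $Z^w/\Delta_J$ correspond to the $L_{K_w}$-conjugacy classes in $C_w/\Delta_J$.

**4.2.** Suppose that $G$ is adjoint. The $G\times G$-orbits in the completion $\bar G^1$ of $G^1$ are the varieties $Z_{J,y_J,\delta}/\Delta_J$, where $J\subset I$ and $y_J$ is the longest element of $W^{\delta(J)}$ (see [DP], and [St] in positive characteristic). So the varieties $Z^w/\Delta_J$, for all $J$ and $w$, form a finite $G$-stable partition of $\bar G^1$. By 4.1 we obtain the bijection of [L2, 12.3(a)]:
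$$G\backslash\bar G^1\ \longleftrightarrow\ \bigsqcup_{J\subset I}\ \bigsqcup_{w\in W^{J'}}L_{K_w}\backslash(C_w/\Delta_J),$$
where $J'$, $K_w$ and $C_w$ are formed with $y=y_J$.
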